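# Slowdown exponents for marginally nestling random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a random walk in a uniformly elliptic i.i.d. environment on $\mathbb Z^d$, $d\ge2$. The main assumption is that the origin lies on the relative boundary of the convex hull $K$ of the support of the local drift. We show that the probability of a slowdown is governed by the volume of $(K+B_\varepsilon)\cap(-K+B_\varepsilon)$ as $\varepsilon\downarrow0$. Under a mild regularity condition, this determines the annealed and the almost-sure decay rates up to logarithmic factors, and up to constants for a large class of laws. The annealed exponent takes every value between $1/3$ and $d/(d+2)$. It equals $(d+1)/(d+5)$ when $\partial K$ is positively curved at the origin, and in general it need not exist.

## 1. Introduction and statement of results

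### 1.1 Model and motivation

Let $d\ge2$. Under $\mathbb P$, let $(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. probability vectors on the $2d$ unit vectors $e$ of $\mathbb Z^d$, with all entries at least $\kappa>0$. The *quenched* law $P_{x,\omega}$ is that of the Markov chain $(X_n)$ which starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega_y(e)$. The *annealed* law is $P_x=\mathbb E P_{x,\omega}$. Write
$$b(p)=\sum_e p(e)e,\qquad b_x=b(\omega_x),\qquad K=\operatorname{conv}\operatorname{supp}b_0 .$$
The walk is called non-nestling, marginally nestling or plain nestling according as the origin lies outside $K$, on its boundary, or in its interior.

Suppose the walk has a velocity $v\ne0$. In the last two classes, the probability of travelling at a velocity $\theta v$ with $0\le\theta<1$ decays subexponentially [Va], because the medium contains traps. The slowdown problem asks for the actual rate.

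In the marginally nestling class, Sznitman [S1, S2] found the rate for walks that are *neutral or biased to the right*. Here each site is either a simple random walk site or has drift at least $\delta>0$ in a fixed direction, and both kinds occur. The annealed rate is then of order $n^{d/(d+2)}$, and the quenched rate is of order $n/(\log n)^{2/d}$. We treat general marginally nestling laws. The exponents turn out to depend on the shape of $K$ near the origin, and Sznitman's exponents are one extreme of the possible range.

### 1.2 Assumptions

Throughout the paper we assume:

**(M)** We have $0\in K$, and there is a unit vector $\ell$ with $\ell\cdot b_0\ge0$ almost surely and $\mathbb P(\ell\cdot b_0>0)>0$.

This says that $0$ is on the relative boundary of $K$. If $K$ has interior points, it is exactly marginal nestling. Under (M), $X_n/n$ converges almost surely to a deterministic $v\neq0$; see Section 3.1.

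For the lower bounds we also require that caps of $K$ are not too unlikely:

**(R)** There is $a<\infty$ such that $\mathbb P\big(\theta\cdot b_0\ge\max_{b\in K}\theta\cdot b-r\big)\ge r^a$ for all unit vectors $\theta$ and all $r\in(0,\frac12]$.

This holds if $b_0$ takes finitely many values, or if it has a density bounded below on $K$.

Let $B_r$ be the closed Euclidean ball of radius $r$ about the origin, and put
$$M_\varepsilon=(K+B_\varepsilon)\cap(-K+B_\varepsilon),\qquad m(\varepsilon)=\operatorname{vol}M_\varepsilon .$$
Two optional conditions sharpen the results.

**(F)** *Finite type.* There is $C_0$ such that $2M_\varepsilon\subset M_{C_0\varepsilon}$ for all small $\varepsilon$.

**(N)** *Non-concentration.* There is $a'>0$ such that $\mathbb P(\ell\cdot b_0\le r)\le r^{a'}$ for all small $r$.

The results are stated in Section 1.3. Section 2 gives heuristics, earlier work and open problems, and Section 3 collects preliminaries. The annealed and almost-sure results are proved in Sections 4 and 5. The letters $c,C$ denote positive constants that may depend on $d$, on $\mathbb P$ and on the set $G$ below.

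### 1.3 Main results

*1.3.1 Fundamental objects.* For $k\ge0$ and $0<\varepsilon\le1/\mathrm e$, define
$$F_k(\varepsilon)=\frac{\log^k(1/\varepsilon)}{m(\varepsilon)},\qquad \Phi_k(t)=\inf_{0<\varepsilon\le1/\mathrm e}\big\{t\varepsilon^2+F_k(\varepsilon)\big\}.$$
For large $n$, let $\varepsilon_k(n)$ be the solution of $F_k(\varepsilon)=\log n$. Put
$$k_-=\begin{cases}1&\text{if (N) holds},\\0&\text{otherwise},\end{cases}\qquad k_+=\begin{cases}1&\text{if (F) holds},\\d+1&\text{otherwise}.\end{cases}$$
Finally, fix an open set $G\subset\mathbb R^d$ that meets the segment $[0,v]$ and satisfies $v\notin\overline G$.

*1.3.2 Annealed asymptotics.*

**Theorem 1.1.** *Assume (M) and (R). For all large $n$,*
$$e^{-C\Phi_{k_+}(n)}\le P_0(X_n/n\in G)\le e^{-c\Phi_{k_-}(n)}.$$
*The same bounds hold for $P_0(\tau_1>n)$, where $\tau_1$ is the first regeneration time in direction $\ell$.*

*1.3.3 Almost-sure asymptotics.*

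**Theorem 1.2.** *Assume (M) and (R). Almost surely, for all large $n$,*
$$e^{-Cn\,\varepsilon_{k_+}(n)^2}\le P_{0,\omega}(X_n/n\in G)\le e^{-cn\,\varepsilon_{k_-}(n)^2}.$$

*Remark 1.* The upper bounds do not use (R). Under (F) and (N), the two sides of each theorem agree up to the constants. In general,
$$\Phi_k(n)\le C\Phi_0(n)\log^kn,\qquad \varepsilon_k(n)\le C\varepsilon_0(n)(\log\log n)^k.$$
So if $m(\varepsilon)=\varepsilon^{\beta+o(1)}$, the annealed rate is $n^{\beta/(\beta+2)+o(1)}$ and the quenched rate is $n(\log n)^{-2/\beta+o(1)}$. Necessarily $1\le\beta\le d$.

*1.3.4 The range of exponents.* Write $\mathsf a_n=-\log P_0(X_n/n\in G)$ and $\mathsf q_n=-\log P_{0,\omega}(X_n/n\in G)$.

**Corollary 1.3.** *Let $b_0$ have a density bounded above and below on a convex body $K\subset\{b:\ell\cdot b\ge0\}$. Suppose that for small $s>0$ the section $K\cap\{\ell\cdot b=s\}$ lies between two $(d-1)$-dimensional balls with centre $s\ell$ and radii $cg(s)$ and $Cg(s)$.*

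*(i) If $g(s)=s^\alpha$ with $0<\alpha\le1$, and $\beta=1+(d-1)\alpha$, then*
$$\mathsf a_n\asymp n^{\frac\beta{\beta+2}}(\log n)^{\frac2{\beta+2}},\qquad \mathsf q_n\asymp n\Big(\frac{\log\log n}{\log n}\Big)^{2/\beta}\quad\text{a.s.}$$

*(ii) If $g\equiv1$, then $\mathsf a_n=n^{1/3+o(1)}$ and $\mathsf q_n=n(\log n)^{-2+o(1)}$ a.s.*

*(iii) There are examples in which $\log\mathsf a_n/\log n$ has lower limit $1/3$ and upper limit $d/(d+2)$.*

For instance, if the drift is uniform on a ball whose boundary passes through the origin, then $\alpha=\frac12$ and
$$\mathsf a_n\asymp n^{\frac{d+1}{d+5}}(\log n)^{\frac4{d+5}} .$$

## 2. Heuristics, literature remarks, and open problems

### 2.1 Heuristic derivation

At a cost of order $\varepsilon^2$ per step, the walk can add to its drift any vector of length $\varepsilon$. The available drifts then fill $K+B_\varepsilon$. A trap must push in both senses along each of its axes, so only the symmetric part $M_\varepsilon$ of this set is useful.

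Suppose $M_\varepsilon$ resembles a box with half-sides $1/w_1,\dots,1/w_d$. A restoring drift $1/w_i$ confines the $i$th coordinate to a range $w_i$. The trap therefore has about $\prod_i w_i\asymp1/m(\varepsilon)$ sites, and staying in it for time $n$ costs about $n\varepsilon^2+1/m(\varepsilon)$. In a typical environment, the best trap within reach has about $\log n$ sites, which explains $\varepsilon_k(n)$.

The difficulty is to exclude smaller traps, which could be bent, disconnected or irregular on many scales. This is done by the anisotropic occupation estimate in Lemma 4.4.

### 2.2 Relation to earlier work

In one dimension, the annealed and quenched orders for zero or positive drifts were found in [DPZ] and [GZ], and the exact constants in [PPZ] and [PP]. For $d\ge2$, the closest results are those of Sznitman [S1, S2] described above. In his class $m(\varepsilon)\asymp\varepsilon^d$. The exponent $d/(d+2)$ is sometimes quoted for the whole marginally nestling class, as in [Be, §1.2]. Corollary 1.3 shows that it does not extend that far. Plain nestling walks have much heavier slowdown tails [S2, Be].

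Several of our tools are classical.

- The set $M_\varepsilon$ is a Macbeath region [Ma] of $K+B_\varepsilon$.
- Occupation estimates built from convex functions go back to Aleksandrov and Krylov [Kr], and were used for balanced environments by Lawler [La]. We obtain the convex functions from optimal transport [Br, Mc].
- The change of measure arguments are in the manner of Donsker and Varadhan [DV].
- The passage from annealed to quenched upper bounds follows the pattern of [GZ, S2].
- Reducing a global estimate to conditions on microboxes, and deciding by Borel–Cantelli which microboxes occur, is a technique from random potentials; see Biskup and König [BK, §§4.2 and 5].

### 2.3 Discussion and open problems

(1) Without (F) and (N), our bounds leave a logarithmic gap. We do not identify the leading constants in any case.

(2) If (R) fails, the cost of prescribing a single site may be a power of $1/\varepsilon$. We then prove only the upper bounds.

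(3) Condition (M) excludes the case in which $K$ has empty interior and contains $0$ in its relative interior. Such walks need not be ballistic.

## 3. Preliminaries

### 3.1 Regeneration

Assumption (M) implies Kalikow's condition in direction $\ell$ [SZ], which in turn implies Sznitman's condition (T) [S3]. We use the following consequences from these two papers.

The event $D=\{\ell\cdot X_n\ge0\ \forall n\}$ has positive $P_0$-probability. There are a.s. finite regeneration times $0=\tau_0<\tau_1<\cdots$ such that $\ell\cdot X_n>0$ for all $n\ge\tau_1$. Put
$$\sigma_i=\tau_i-\tau_{i-1},\qquad Y_i=X_{\tau_i}-X_{\tau_{i-1}},\qquad R_i=\max_{\tau_{i-1}\le n\le\tau_i}|X_n-X_{\tau_{i-1}}|.$$
Under $P_0$ the triples $(\sigma_i,Y_i,R_i)$ are independent. For $i\ge2$ they have the law of the first triple under $P_0(\cdot\mid D)$. Moreover,
$$E_0e^{cR_1}<\infty,\qquad \bar\sigma:=E_0\sigma_2<\infty,\qquad X_n/n\to v=E_0Y_2/\bar\sigma\neq0\quad\text{a.s.}\tag{3.1}$$

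### 3.2 Geometry of $M_\varepsilon$

The set $M_\varepsilon$ is convex and symmetric. By (M),
$$B_\varepsilon\subset M_\varepsilon\subset B_2\cap\{|\ell\cdot b|\le\varepsilon\}\qquad(\varepsilon\le1).$$
For $s\ge1$ we have $M_\varepsilon+B_{(s-1)\varepsilon}\subset M_{s\varepsilon}\subset sM_\varepsilon$, where the second inclusion uses $K\subset sK$. Every chord of $M_\varepsilon$ parallel to $\ell$ has length at most $2\varepsilon$, and the first inclusion lengthens it by $2(s-1)\varepsilon$. Hence
$$s\,m(\varepsilon)\le m(s\varepsilon)\le s^dm(\varepsilon),\qquad c\varepsilon^d\le m(\varepsilon)\le C\varepsilon .\tag{3.2}$$

It follows that $F_k$ is continuous and strictly decreasing, with $F_k(\varepsilon/s)\ge sF_k(\varepsilon)$. This has three consequences.

- Replacing $\log n$ by a constant multiple in the definition of $\varepsilon_k(n)$ changes $\varepsilon_k(n)$ by a bounded factor. Also $\varepsilon_k(n)\ge c/\log n$.
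- The function $\Phi_k$ is increasing, $\Phi_k(t)/t$ decreases to $0$, and $\Phi_k(t)\ge ct^{1/3}$.
- We have $\Phi_k(n)\asymp n\varepsilon^2$ when $\varepsilon$ solves $n\varepsilon^2=F_k(\varepsilon)$, and this $\varepsilon$ is at least $cn^{-1/3}$.

The inequalities in Remark 1 follow as well.

By John's ellipsoid theorem, there are an orthonormal basis $f_1,\dots,f_d$ and powers of two $w_1\ge\dots\ge w_d\ge2$, all depending on $\varepsilon$, such that
$$\Pi\subset M_\varepsilon\subset C\Pi,\qquad \Pi=\{b:|b\cdot f_i|\le1/w_i\ \text{ for all } i\}.\tag{3.3}$$
In particular $w_1\le C/\varepsilon$ and $\prod_iw_i\asymp1/m(\varepsilon)$. Put $\|b\|=\sum_iw_i|b\cdot f_i|$.

**Lemma 3.1.** *If $\xi$ is a random vector in $K$ with $|E\xi|\le3\varepsilon$, then $E\|\xi\|\le C$.*

*Proof.* Let $H$ be any event. Since $K$ is convex and contains $0$, both $E[\xi1_H]$ and $E[\xi1_{H^c}]$ lie in $K$. Their sum lies in $B_{3\varepsilon}$. Hence $E[\xi1_H]\in M_{3\varepsilon}\subset C\Pi$. Now take $H=\{\pm\xi\cdot f_i>0\}$. ∎

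### 3.3 Proof of Corollary 1.3

Let $g$ be concave and non-decreasing, with $g(s)\ge s$. Write vectors as $(s,y)$, where $s$ is the component along $\ell$.

A point of $M_\varepsilon$ has $|s|\le\varepsilon$ and lies within $\varepsilon$ of $K\cap\{s\le2\varepsilon\}$. So it has $|y|\le Cg(\varepsilon)$. Conversely, $M_\varepsilon$ contains $B_\varepsilon$ and all points $(0,y)$ with $|y|\le cg(\varepsilon)$. Thus $M_\varepsilon$ lies between two constant multiples of the cylinder $\{|s|\le\varepsilon,\ |y|\le g(\varepsilon)\}$, and
$$m(\varepsilon)\asymp\varepsilon g(\varepsilon)^{d-1}.$$
The bounds on the density give (R) and (N), and (F) holds for $g(s)=s^\alpha$ with $\alpha>0$. Parts (i) and (ii) now follow from Theorems 1.1 and 1.2.

For (iii), let $s_1=\mathrm e^{-3}$, $s_{j+1}=\exp(-s_j^{-j})$ and
$$g(s)=s+\sum_j\frac{\min(s/s_j,1)}{\log(1/s_j)} .$$
Then $g(s)=s^{o(1)}$ along the sequence $s_j$, and $g(s)=s^{1-o(1)}$ along the sequence $s_j^j$. Let $b_0$ be uniform on $\{0\le s\le c,\ |y|\le cg(s)\}$, and set $\omega_0(e)=\frac1{2d}+\frac12e\cdot b_0$. Then $\log m(\varepsilon)/\log\varepsilon$ has lower limit $1$ and upper limit $d$. Theorem 1.1 gives the claim. ∎

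## 4. Proof of Theorem 1.1

### 4.1 The lower bound

The lower bound rests on the following construction.

**Proposition 4.1.** *For small $\varepsilon$ there are a set $T\ni0$ of diameter at most $C\varepsilon^{-1}\log(1/\varepsilon)$ and an event $\mathcal T$, determined by $(\omega_x)_{x\in T}$, such that $\mathbb P(\mathcal T)\ge e^{-CF_{k_+}(\varepsilon)}$ and, on $\mathcal T$,*
$$P_{0,\omega}(X_j\in T\ \ \forall j\le t)\ge e^{-C\varepsilon^2t}\qquad\text{for all }t\in\mathbb N .$$

*Proof of Theorem 1.1, lower bound.* Let $\varepsilon$ solve $n\varepsilon^2=F_{k_+}(\varepsilon)$. By (3.2), $\operatorname{diam}T\le CF_{k_+}(\varepsilon)=o(n)$. Choose $\theta\in(0,1)$ and $\eta>0$ with $\theta v+B_{2\eta}\subset G$. Fix a site $y$ with $\ell\cdot y>\max_{x\in T}\ell\cdot x$ and $|y|\le C\operatorname{diam}T$.

On $\mathcal T$, require the walk to stay in $T$ until time $\lfloor(1-\theta)n\rfloor$ and then to follow a shortest path to $y$. This has quenched probability at least $e^{-C\Phi_{k_+}(n)}$.

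From then on, require it to stay in $\{x:\ell\cdot x\ge\ell\cdot y\}$ and to be within $\eta n$ of $y+jv$ after $j$ further steps, for all $j\le n$. The quenched probability of this requirement depends only on the environment in that half-space, so it is independent of $\mathcal T$. Its mean tends to $P_0(D)>0$ by (3.1). Together the requirements give $X_n/n\in G$.

For $\tau_1$, let the walk stay in $T$ until time $n$ and then return to $0$. This forces $\tau_1>n$. ∎

We first build the trap from averages of transition vectors. Let
$$\mathcal P_\varepsilon=\big\{\mathbb E[g\,\omega_0]:\ 0\le g\le\varepsilon^{-a},\ \mathbb Eg=1\big\}.$$
This is a compact convex set of probability vectors with entries at least $\kappa$. By (R), the support function of $b(\mathcal P_\varepsilon)$ on unit vectors is at least that of $K$ minus $\varepsilon$. So every point of $K$ lies within $\varepsilon$ of $b(\mathcal P_\varepsilon)$.

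**Lemma 4.2.** *For small $\varepsilon$ there are a connected set $T\subset\mathbb Z^d$ and vectors $\bar p_x\in\mathcal P_\varepsilon$, $x\in T$, such that*
$$\operatorname{diam}T\le C\varepsilon^{-1}\log(1/\varepsilon),\qquad \#T\le CF_{k_+-1}(\varepsilon),$$
*and the kernel $\bar p$, killed outside $T$, has Perron eigenvalue $\rho\ge e^{-C\varepsilon^2}$.*

*Proof of Proposition 4.1.* Let $u$ be the positive Perron eigenvector, extended by $0$ outside $T$. After a translation, we may assume that $u$ is maximal at $0$.

For $x\in T$ put $Z_x=\sum_e\omega_x(e)u(x+e)$. For some $g$ as in the definition of $\mathcal P_\varepsilon$, we have $\mathbb E[gZ_x]=\rho u(x)$. Moreover $Z_x\le\max_eu(x+e)\le\rho u(x)/\kappa$. Therefore
$$1\le1-\varepsilon^2+\kappa^{-1}\varepsilon^{-a}\,\mathbb P\big(Z_x\ge(1-\varepsilon^2)\rho u(x)\big).$$
Let $\mathcal T$ be the event that $Z_x\ge(1-\varepsilon^2)\rho u(x)$ for all $x\in T$. By independence,
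$$\mathbb P(\mathcal T)\ge(\kappa\varepsilon^{a+2})^{\#T}\ge e^{-CF_{k_+}(\varepsilon)}.$$
On $\mathcal T$, iteration gives
$$E_{0,\omega}[u(X_t);\,X_j\in T\ \forall j\le t]\ge((1-\varepsilon^2)\rho)^tu(0).$$
Since $u\le u(0)$, the claim follows. ∎

*Proof of Lemma 4.2.* Below we choose a connected set $T\ni0$ and a vector field $h$ on $T$ with
$$\Delta(x):=\operatorname{dist}(h(x),K)+\varepsilon\le\kappa .$$
Given these, pick $\bar p_x\in\mathcal P_\varepsilon$ with $|b(\bar p_x)-h(x)|\le\Delta(x)$, and set
$$q_x(e)=\bar p_x(e)+\tfrac12e\cdot\big(h(x)-b(\bar p_x)\big).$$
This is a probability vector with drift $h(x)$. Its relative entropy satisfies $H(q_x|\bar p_x)\le C\Delta(x)^2$.

Let $Q$ and $\bar P$ be the laws of the chains with kernels $q$ and $\bar p$, started at $0$ and stopped at the exit time $\tau$ from $T$. Put $t=\lceil\varepsilon^{-d-3}\rceil$. We shall arrange that
$$Q(\tau>t)\ge\tfrac12,\qquad E_Q\sum_{j<t\wedge\tau}\Delta(X_j)^2\le C\varepsilon^2t.\tag{4.1}$$
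The entropy inequality $\log\bar P(E)\ge-(H(Q|\bar P)+\log2)/Q(E)$, applied to paths of length $t$, then gives $\bar P(\tau>t)\ge e^{-C\varepsilon^2t}$.

On the other hand, the values of the Perron eigenvector at neighbouring sites of $T$ have ratio at most $1/\kappa$. Hence $\bar P(\tau>t)\le\rho^t\kappa^{-\#T}$. Since $\#T\le\varepsilon^2t$ in both cases below, we obtain $\rho\ge e^{-C\varepsilon^2}$. It remains to establish (4.1).

*General case.* Let $T$ be the component of $0$ in
$$\{x\in\mathbb Z^d:|x\cdot f_i|\le(d+4)w_i\log(1/\varepsilon)\ \ \forall i\},$$
and put $h(x)=-\sum_i\operatorname{sgn}(x\cdot f_i)f_i/w_i$. The bounds on the size of $T$ follow from (3.3). Since $h(x)\in\Pi\subset M_\varepsilon$, we have $\Delta\le2\varepsilon$.

Let $V_i(x)=\exp(|x\cdot f_i|/w_i)$. If $|x\cdot f_i|\ge1$, the increment of $|X\cdot f_i|$ lies in $[-1,1]$ and has mean $-1/w_i$. By Hoeffding's lemma, $V_i$ then has non-positive mean increment. If $|x\cdot f_i|<1$, the next value of $V_i$ is at most $\mathrm e$. So $E_QV_i(X_{t\wedge\tau})\le Ct$, and $Q(\tau\le t)\le Ct\varepsilon^{d+4}\le\frac12$.

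*Finite type.* Let $\gamma=\log_2C_0$, where we may assume $C_0\ge2$. Iterating (F) gives
$$sM_\varepsilon\subset M_{C_0s^\gamma\varepsilon}\qquad\text{whenever }s\ge1\text{ and }s^\gamma\varepsilon\le c.\tag{4.2}$$
Put $\zeta=\varepsilon^{1/(2\gamma)}$. Taking $s\asymp\varepsilon^{-1/\gamma}$ in (4.2) shows that $1/w_i\le C\zeta^2$.

Write $z_i=x\cdot f_i/w_i$. Let $T$ be the component of $0$ in $\{x\in\mathbb Z^d:1-z_i^2\ge\zeta\ \forall i\}$, so that $\#T\le C/m(\varepsilon)$. With a constant $\Gamma\ge1$ to be fixed, put
$$h(x)=-\Gamma\sum_i\frac{z_i}{(1-z_i^2)w_i}f_i,\qquad V_i(x)=(1-z_i^2)^{-J},\qquad J=2\gamma(d+4).$$
We have $h(x)\in s\Pi$ with $s=\Gamma\max_i(1-z_i^2)^{-1}\le\Gamma/\zeta$. By (4.2), $\Delta(x)\le C s^\gamma\varepsilon$. Thus $\Delta\le C\sqrt\varepsilon\le\kappa$ and $\Delta^2\le C\varepsilon^2\sum_iV_i$ on $T$.

One step changes $z_i$ by at most $C\zeta^2$, which is much less than $\zeta$. By Taylor's formula, the mean increment of $V_i$ at $x\in T$ is at most
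$$w_i^{-2}(1-z_i^2)^{-J-2}\big(C_J-2J\Gamma z_i^2\big),$$
where $C_J$ depends only on $J$. Choose $\Gamma$ with $J\Gamma/2\ge C_J+1$. Considering $|z_i|\ge\frac12$ and $|z_i|<\frac12$ separately, we see that the mean increment is at most $w_i^{-2}(C-V_i)$. Summing up to time $t\wedge\tau$ yields
$$E_QV_i(X_{t\wedge\tau})\le Ct,\qquad E_Q\sum_{j<t\wedge\tau}V_i(X_j)\le w_i^2+Ct\le Ct .$$
The first bound gives $Q(\tau\le t)\le Ct\zeta^J\le\frac12$. The second gives the other half of (4.1). ∎

### 4.2 The upper bound

Abbreviate $F=F_{k_-}$ and $\Phi=\Phi_{k_-}$. The main estimate says that a condition on microboxes excludes slow motion over arbitrarily long times.

**Proposition 4.3.** *For small $\varepsilon$ there are events $\mathcal G_\varepsilon(y)$, $y\in\mathbb Z^d$, with $\mathbb P(\mathcal G_\varepsilon(y)^c)\le e^{-cF(\varepsilon)}$ and the following property. If $t\ge\varepsilon^{-2}$ is an integer and $\omega\in\mathcal G_\varepsilon(y)$ for all $|y-x|\le t$, then*
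$$P_{x,\omega}(|X_t-x|\le\varepsilon t)\le e^{-\varepsilon^2t}.$$

*Proof of Theorem 1.1, upper bound.* Let $\varepsilon$ solve $n\varepsilon^2=F(\varepsilon)$. If $\tau_1>n$, then either $|X_n|\le\varepsilon n$ or $R_1>\varepsilon n$. Proposition 4.3 and (3.1) give
$$P_0(\tau_1>n)\le Cn^de^{-cF(\varepsilon)}+e^{-\varepsilon^2n}+Ce^{-c\varepsilon n}\le Ce^{-c\Phi(n)}.\tag{4.3}$$
The same bound holds for every $\sigma_i$. Hence $E_0[\sigma_i^2e^{c'\Phi(\sigma_i)}]\le C$ for some $c'>0$.

Let $s$ be large and put $\lambda=c'\Phi(s)/s$. On $\{\sigma_i\le s\}$ we have $\lambda\sigma_i\le c'\Phi(\sigma_i)$. The inequality $e^y\le1+y+y^2e^y$ for $y\ge0$ therefore gives
$$E_0\exp(\lambda\sigma_i1_{\{\sigma_i\le s\}})\le\exp(\lambda\bar\sigma+C\lambda^2),\qquad i\ge2,$$
while the term $i=1$ is bounded. For fixed $\eta>0$, all large $s$ and all $k\le n$, Chebyshev's inequality yields
$$P_0\Big(\sum_{i\le k}\sigma_i1_{\{\sigma_i\le s\}}\ge k\bar\sigma+\eta n\Big)\le C\exp\big(-c_\eta\, n\,\Phi(s)/s\big).\tag{4.4}$$

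Now fix $\eta\in(0,\frac17]$. By (3.1) and Cramér's bound, outside an event of probability at most $e^{-c_\eta n}$ we have, for all $k\le n+1$,
$$|X_{\tau_k}-k\bar\sigma v|\le\eta n,\qquad R_k\le\eta n,\qquad \tau_k\ge k\bar\sigma-\eta n.\tag{4.5}$$
Let $N=\max\{k:\tau_k\le n\}$. On (4.5) we have $|X_n-N\bar\sigma v|\le2\eta n$ and $N\bar\sigma\le(1+\eta)n$. If in addition $|X_n-nv|\ge7\eta n$, then $N\bar\sigma\le(1-5\eta)n$, because $|v|\le1$. Consequently
$$\tau_{k_n}>n,\qquad\text{where } k_n=\lceil(1-4\eta)n/\bar\sigma\rceil.\tag{4.6}$$
This requires either that some $\sigma_i$ with $i\le k_n$ exceeds $n$, or that the event in (4.4) occurs with $s=n$ and $k=k_n$. By (4.3) and (4.4), for large $n$,
$$P_0(|X_n-nv|\ge7\eta n)\le e^{-c_\eta\Phi(n)}.\tag{4.7}$$
Since $v\notin\overline G$, the upper bound follows. ∎

The proof of Proposition 4.3 uses the next lemma, which is proved in Section 5.3. It is deterministic and imposes no condition on the shape of the set $A$.

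**Lemma 4.4.** *For every $\eta>0$ there is $\delta_\eta>0$ with the following property. If $\varepsilon\le1/\mathrm e$ and $A\subset\mathbb Z^d$ has at most $\delta_\eta/m(\varepsilon)$ points, then there is a function $U$ on $\mathbb Z^d$ such that*
$$|U|\le\eta\varepsilon^{-2},\qquad|U(x+e)-U(x)|\le\eta\varepsilon^{-1},$$
*and, for every $x$ and every probability vector $p$ with entries at least $\kappa$,*
$$\sum_ep(e)\big[U(x+e)-U(x)\big]\ge1_A(x)-\eta\big(1+\|b(p)\|\big).$$

*Proof of Proposition 4.3.* The constant $\eta$ is fixed in Step 3. Put $s=\lceil\varepsilon^{-2}\rceil$ and $N_0=\delta_\eta/m(\varepsilon)$.

*Step 1: the good events.* Call a site $x$ *loud* if $\ell\cdot b_x>\sqrt\varepsilon$. Let $p_\varepsilon$ be the probability that a site is not loud. By (M), $p_\varepsilon\le p_*<1$ for small $\varepsilon$.

Tile $\mathbb Z^d$ by cubes of a fixed side $r$, and call a cube *quiet* if it contains no loud site. Let $A$ be the union of those nearest-neighbour clusters of quiet cubes that contain at least $\varepsilon^{-1/8}$ cubes. Define
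$$\mathcal G_\varepsilon(y)=\big\{\#\big(A\cap(y+B_s)\big)\le N_0\big\}.$$

Consider families of disjoint connected sets of cubes, each containing at least $\varepsilon^{-1/8}$ cubes and meeting $y+B_s$, with $j$ cubes in total. Choosing the sizes, roots and shapes shows that there are at most
$$2^j\,(Cs^d)^{j\varepsilon^{1/8}}\,C^j\le C_1^j$$
such families for small $\varepsilon$, where $C_1$ depends only on $d$. Fix $r$ so large that all clusters are a.s. finite and $C_1p_*^{r^d/2}\le\frac12$. Then
$$\mathbb P(\mathcal G_\varepsilon(y)^c)\le\sum_{j\ge N_0/r^d}\big(C_1p_\varepsilon^{r^d}\big)^j\le p_\varepsilon^{N_0/2}.$$
This is at most $e^{-cF_0(\varepsilon)}$ in general, and at most $e^{-cF_1(\varepsilon)}$ under (N).

*Step 2: conditioning.* Let $\omega$ and $t$ be as in the proposition, and suppose that $P_{x,\omega}(|X_t-x|\le\varepsilon t)>e^{-\varepsilon^2t}$. Let $Q$ be $P_{x,\omega}$ conditioned on this event. Let $q_j$ be the conditional law under $Q$ of $X_{j+1}-X_j$ given the past, and put $\Delta_j=\sum_e|q_j(e)-\omega_{X_j}(e)|$.

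We have $H(Q|P_{x,\omega})\le\varepsilon^2t$. The chain rule for entropy, Pinsker's inequality and Cauchy–Schwarz give
$$E_Q\sum_{j<t}\Delta_j\le2\varepsilon t.\tag{4.8}$$
Since $|E_Q\sum_{j<t}b(q_j)|=|E_Q(X_t-x)|\le\varepsilon t$, it follows that $|E_Q\sum_{j<t}b_{X_j}|\le3\varepsilon t$. Apply Lemma 3.1 to the drift at a uniformly chosen time, and recall that $\ell\cdot b_y\ge0$ for all $y$. This gives
$$E_Q\sum_{j<t}\|b_{X_j}\|\le Ct,\qquad E_Q\#\{j<t:X_j\text{ is loud}\}\le3\sqrt\varepsilon\,t.\tag{4.9}$$

*Step 3: the time spent in $A$.* Divide $[0,t)$ into at most $2t/s$ intervals of length at most $s$. Condition on the path up to the start of an interval, and let $y$ be the current position. During the interval the walk stays in $y+B_s$. Take the function $U$ given by Lemma 4.4 for the set $A\cap(y+B_s)$. For $j$ in the interval,
$$E_Q\big[U(X_{j+1})-U(X_j)\mid X_0,\dots,X_j\big]\ge1_A(X_j)-\eta\big(1+\|b_{X_j}\|+\Delta_j/\varepsilon\big).$$
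The increments of $U$ over one interval sum to at most $2\eta\varepsilon^{-2}$. Summing over all intervals and using (4.8) and (4.9), we get
$$E_Q\#\{j<t:X_j\in A\}\le C\eta t .$$
Here $C$ does not depend on $\eta$. Fix $\eta$ so that the right-hand side is at most $t/3$.

*Step 4: the time spent outside $A$.* Under $P_{y,\omega}$, the process $\ell\cdot X_j$ is a submartingale whose steps have conditional second moment at least $2\kappa$. Hence, until the walk leaves $y+B_L$, the process $(\ell\cdot(X_j-y)+L)^2$ has mean increment at least $2\kappa$. The expected exit time is thus at most $CL^2$ for $L\ge1$.

A cluster not included in $A$ has diameter at most $C\varepsilon^{-1/8}$, and on leaving it the walk enters a cube that is not quiet. From such a cube, it reaches a loud site within $dr$ steps with probability at least $\kappa^{dr}$. So from any $y\notin A$, the walk visits a loud site before time $s'=\lceil C\varepsilon^{-1/4}\rceil$ with $P_{y,\omega}$-probability at least $c$.

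Coupling $Q$ with the quenched law one step at a time gives, for $j\le t-s'$,
$$c\,Q(X_j\notin A)\le\sum_{i=j}^{j+s'-1}E_Q\big[1_{\{X_i\text{ is loud}\}}+\Delta_i\big].$$
By (4.8) and (4.9),
$$E_Q\#\{j<t:X_j\notin A\}\le s'+Cs'\sqrt\varepsilon\,t\le t/3$$
for small $\varepsilon$. The times spent inside and outside $A$ add up to $t$, so this contradicts Step 3. ∎

## 5. Proof of Theorem 1.2

### 5.1 The upper bound

Let $\varepsilon$ solve $F(\varepsilon)=C_2\log n$, so that $\varepsilon\asymp\varepsilon_{k_-}(n)$. Take $C_2$ large. By Proposition 4.3 and Borel–Cantelli, almost surely for all large $n$, the event $\mathcal G_\varepsilon(y)$ occurs for every $|y|\le n$.

Fix $\eta\le\frac17$ with $G\cap(v+B_{7\eta})=\emptyset$, and put $s=\lceil\varepsilon^{-5/2}\rceil$. Let $\mathcal E_n$ be the union of the following three events:

- the complement of (4.5);
- the event in (4.4), with this $s$ and $k=k_n$;
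- the event that $\sum_{i\in I}R_i>\eta\varepsilon n$ for some $I\subset\{1,\dots,n\}$ with $\#I\le n/s+1$.

Since $\Phi(s)/s\ge cs^{-2/3}$, the second event has annealed probability at most $Ce^{-cn\varepsilon^{5/3}}$. By (3.1) and a union bound over $I$, the third has probability at most $\exp(Cns^{-1}\log s-c\varepsilon n)$. Hence $P_0(\mathcal E_n)\le e^{-cn\varepsilon^{5/3}}$. By Markov's inequality and Borel–Cantelli, almost surely for all large $n$,
$$P_{0,\omega}(\mathcal E_n)\le e^{-cn\varepsilon^{5/3}/2}\le e^{-n\varepsilon^2}.\tag{5.1}$$

Suppose that $X_n/n\in G$ and that $\mathcal E_n$ does not occur. Then (4.6) holds, and the regeneration intervals with $i\le k_n$ and $\sigma_i>s$ cover at least $3\eta n-\bar\sigma$ of $[0,n]$. At most $n/s+1$ of them meet $[0,n)$.

Intersect these intervals with $[0,n]$, and discard the last one if it becomes shorter than $s$. Also discard those whose length is less than $R_i/\varepsilon$. The latter have total length at most $\eta n$. What remains is a family of at most $n/s+1$ non-overlapping intervals $[a_i,a_i+t_i]\subset[0,n]$ with
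$$t_i\ge s,\qquad\sum_it_i\ge\eta n,\qquad|X_{a_i+t_i}-X_{a_i}|\le\varepsilon t_i .$$

For a fixed family of intervals, the Markov property and Proposition 4.3 bound the quenched probability of these inequalities by $e^{-\eta n\varepsilon^2}$. The number of families is at most $\exp(Cns^{-1}\log s)=e^{o(n\varepsilon^2)}$. Together with (5.1), this proves the upper bound. ∎

### 5.2 The lower bound

Let $\varepsilon$ solve $F_{k_+}(\varepsilon)=c_2\log n$, so that $\varepsilon\asymp\varepsilon_{k_+}(n)$. Take $c_2$ so small that $\mathbb P(\mathcal T)\ge n^{-1/2}$ in Proposition 4.1.

The ball $B_{n^{3/4}}$ contains $n^{3d/4-o(1)}$ disjoint translates of $T$. The corresponding translates of $\mathcal T$ are independent. By Borel–Cantelli, almost surely for all large $n$, one of them occurs, say on $z+T$.

Choose $\theta\in(0,1)$ and $\eta>0$ with $\theta v+B_{2\eta}\subset G$, and put $n'=\lceil\theta n\rceil$. By (4.7), Markov's inequality and Borel–Cantelli, almost surely for all large $n$,
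$$P_{y,\omega}\big(|X_{n'}-y-n'v|\le\eta n\big)\ge\tfrac12\qquad\text{for all }|y|\le n.\tag{5.2}$$

Require the walk to follow a shortest path to $z$, to stay in $z+T$ until time $n-n'$, and then to move as in (5.2). This gives $X_n/n\in G$. Its quenched probability is at least
$$\tfrac12\,\kappa^{dn^{3/4}}e^{-C\varepsilon^2n}.$$
Since $n^{3/4}=o(n\varepsilon^2)$, the lower bound follows. ∎

### 5.3 Technical claims

It remains to prove Lemma 4.4. We use the following consequence of the theorems of Brenier [Br] and McCann [Mc, Theorem 4.4].

> Let $S\subset\mathbb R^i$ be a bounded Borel set of positive volume $|S|$. There is a convex function $u_0$ on $\mathbb R^i$ with Lipschitz constant at most $C|S|^{1/i}$ whose Aleksandrov Hessian has determinant $1$ almost everywhere on $S$.

Its gradient transports $S$ onto the centred ball of the same volume. By the arithmetic–geometric mean inequality, $\Delta u_0\ge1_S$ in the sense of distributions.

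*Proof of Lemma 4.4.* We use coordinates in the basis $f_1,\dots,f_d$. Let $\pi_i$ be the projection onto the first $i$ coordinates. A *$w$-cube* in $\mathbb R^i$ is a half-open cell of the grid $w\mathbb Z^i$. Let $\delta\in(0,1)$, and assume $\#A\le\delta^d\prod_iw_i$.

*Step 1: reduction to sparse sets.* Let $A_d$ be the union of the $1$-cubes that contain a point of $A$. We proceed downwards in $i$. Given $A_i\subset\mathbb R^i$, call a $w_i$-cube $\Lambda$ *heavy* if $|A_i\cap\Lambda|>\delta w_i^i$. Let $S_i$ be the part of $A_i$ outside the heavy cubes. For $i\ge2$, let $A_{i-1}$ be the projection to $\mathbb R^{i-1}$ of the union of the heavy cubes. Then
$$|A_{i-1}|\le\frac{|A_i|}{\delta w_i^i}\,w_i^{i-1}=\frac{|A_i|}{\delta w_i}.$$
Thus $|A_1|\le\delta w_1$, and there is no heavy cube in dimension one. It follows that
$$1_A(x)\le\sum_{i=1}^d1_{S_i}(\pi_ix).\tag{5.3}$$
Each $S_i$ is a union of $1$-cubes and fills at most a fraction $\delta$ of each $w_i$-cube.

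*Step 2: one cube.* Fix $i$, and let $\Lambda$ be a $w_i$-cube that meets $S_i$. Take the function $u_0$ for $S=S_i\cap\Lambda$. Convolve it with the probability density $\varphi(y)\propto\exp(-\sqrt{1+|y|^2})$ to obtain a smooth convex function $u$.

For $|z|\le1$ we have $\varphi(y+z)\ge\mathrm e^{-1}\varphi(y)$. Since $D^2u_0$ is a measure with values in the non-negative definite matrices, this gives
$$D^2u(y+z)\ge\mathrm e^{-1}D^2u(y).$$
Also $\Delta u\ge\varphi*1_S\ge c$ on $S$, because $S$ is a union of $1$-cubes. Finally, $\sum_e(\pi_ie)(\pi_ie)^{\mathsf T}$ is twice the identity. Therefore, for $y\in S$ and every $p$ with entries at least $\kappa$,
$$\sum_ep(e)\int_0^1(1-r)\,(\pi_ie)^{\mathsf T}D^2u(y+r\pi_ie)\,\pi_ie\;dr\ \ge\ \frac\kappa{\mathrm e}\,\Delta u(y)\ \ge\ c.\tag{5.4}$$
Multiply $u$ by a constant so that the left-hand side of (5.4) is at least $1$ on $S$, and subtract its value at the centre of $\Lambda$. Call the result $u_\Lambda$. It has Lipschitz constant at most $C\delta^{1/i}w_i$.

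*Step 3: gluing.* Let $\chi_\Lambda$ be a smooth function with values in $[0,1]$ that equals $1$ within distance $1$ of $\Lambda$ and is supported in the concentric cube of side $3w_i$. Since $w_i\ge2$, we may assume $|\nabla\chi_\Lambda|\le C/w_i$ and $|D^2\chi_\Lambda|\le C/w_i^2$.

Put $U_i=\sum_\Lambda\chi_\Lambda u_\Lambda$. The supports have bounded overlap, and $\delta^{1/i}\le\delta^{1/d}$. So
$$|U_i|\le C\delta^{1/d}w_i^2,\qquad|\nabla U_i|\le C\delta^{1/d}w_i,\qquad D^2U_i\ge\sum_\Lambda\chi_\Lambda D^2u_\Lambda-C\delta^{1/d}I .$$
Every $D^2u_\Lambda$ is non-negative definite. Taylor's formula and (5.4) therefore give, for all $y\in\mathbb R^i$,
$$\sum_ep(e)\big[U_i(y+\pi_ie)-U_i(y)\big]\ge1_{S_i}(y)-C\delta^{1/d}+\nabla U_i(y)\cdot\pi_ib(p).\tag{5.5}$$

*Step 4: summation.* Put $U=\sum_iU_i\circ\pi_i$. Since $w_j\ge w_i$ for $j\le i$,
$$|\nabla U_i\cdot\pi_ib|\le C\delta^{1/d}w_i\sum_{j\le i}|b\cdot f_j|\le C\delta^{1/d}\|b\| .$$
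Summing (5.5) over $i$ and using (5.3), we obtain
$$\sum_ep(e)\big[U(x+e)-U(x)\big]\ge1_A(x)-C\delta^{1/d}\big(1+\|b(p)\|\big).$$
Since $w_1\le C/\varepsilon$, we also have $|U|\le C\delta^{1/d}\varepsilon^{-2}$ and $|\nabla U|\le C\delta^{1/d}\varepsilon^{-1}$. Choose $\delta$ with $C\delta^{1/d}\le\eta$. As $\prod_iw_i\asymp1/m(\varepsilon)$, the lemma holds with $\delta_\eta=c\delta^d$. ∎
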